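\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\ol}{\overline}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Beauville's conjecture and nodal degenerations]
{On Beauville's conjecture for covers with a nodal degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\pi\colon X\to Y$ be a finite morphism of degree $n$ between smooth
projective curves, and let $g$ be the genus of $Y$. A line bundle $L$ on $X$
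gives a vector bundle $\pi_*L$ of rank $n$ on $Y$. Beauville \cite{B1},
\cite{B2} conjectured that, for every $\pi$ and every degree, the direct image
of a general $L$ is semistable if $g\geq1$ and stable if $g\geq2$. He
conjectured the same for general bundles of higher rank on $X$.

Beauville treated \'etale covers, and the cases where $n$ or $|\chi(L)|$ is
small compared with $g$. For general spectral curves the statement follows from
the work of Beauville, Narasimhan and Ramanan \cite{BNR}. Coskun, Larson and
Vogt \cite{CLV1} proved it for the general member of every component of the
Hurwitz space. Their theorem does not tell whether a given cover is general
enough, and the conjecture for arbitrary covers is listed as open in their
survey \cite{CLV2}.

Here we settle the question for covers of irreducible rational nodal curves
that are \'etale over the nodes. We also obtain criteria for smooth covers which
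depend only on a degeneration, with no assumption of generality and no bound on
$n$ or on the number of branch points.

More precisely, let $\pi\colon X\to Y$ be a finite morphism of integral
projective curves, with any singularities. We show that the direct image of a
general bundle, of any rank and degree, is semistable as soon as $\pi$ is \'etale
over one node of $Y$. This holds in every characteristic. In characteristic
zero the direct image is stable as soon as $\pi$ is \'etale over two nodes
(Theorem \ref{singular}). The same conclusions then hold for \emph{every} smooth
cover over a discretely valued field whose reduction is of this kind. We also
allow ramification over the nodes. If $g\geq2$ and the reduction is a separable
morphism of irreducible rational nodal curves, then the direct image of a
general line bundle is semistable (Theorem \ref{smooth}).

This falls short of the full conjecture. The method needs nodes, so it says
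nothing about covers without a suitable degeneration. With only one node, or
with ramified nodes, it gives stability only when rank and degree are coprime.

The difficulty with degenerating $L$ is that all the limits of $\pi_*L$ at hand
may be unstable. So we use several limits of the same family, and ask only that
a weighted average of their stability inequalities hold. This is a form of the
parabolic stability of Mehta and Seshadri \cite{MS}. Suitable weights exist for a
topological reason: otherwise the Harder--Narasimhan filtration would define an
equivariant map from the space of weights to a building of too small dimension.
This step adapts an idea from the geometry of numbers. McMullen \cite{Mc} used
topological dimension to find well-rounded lattices in closures of bounded
diagonal orbits, and Shapira and Weiss \cite{SW} used it to find stable
lattices; see also Solan \cite{So}.

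Section 2 introduces the averaged stability, and Section 3 finds the weights.
Section 4 deals with singular covers, and Section 5 with smooth ones.

\section{Averaged stability}

A \emph{curve} is a geometrically integral projective scheme of dimension 1 over
a field. Unless we say otherwise, the field is an algebraically closed field $k$.

\begin{num}(\emph{Subsheaves})
Let $E$ be a torsion-free sheaf on a curve with function field $K$, and let $V$ be
its generic stalk. The saturated subsheaves of $E$ are the sheaves $E\cap F$, where
$F\subseteq V$ is a $K$-subspace. Thus $E$ is \emph{semistable} if
$$\chi(E\cap F)\leq\chi(E)\dim F/\dim V$$
for all $F$, and \emph{stable} if the inequality is strict for $F\neq0,V$. Both
conditions are open in flat families \cite[Prop.~2.3.1]{HL}. The integers
$\chi(E\cap F)$ are bounded above, and
\begin{equation}\label{super}
\chi(E\cap F)+\chi(E\cap F')\leq\chi(E\cap(F+F'))+\chi(E\cap F\cap F'),
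\end{equation}
with equality if and only if $(E\cap F)+(E\cap F')=E\cap(F+F')$.
\end{num}

\begin{lem}\label{spec}
Let $\cY$ be a flat projective family of curves over a discrete valuation ring
$R$, and $\eta$ the generic point of its special fiber. Let $\cE$ be an $R$-flat
coherent sheaf whose generic fiber $E$ and special fiber $E_0$ are torsion-free.
For a subspace $F$ of the generic stalk of $E$, let $\ol F$ be the image of
$\cE_\eta\cap F$ in the generic stalk of $E_0$. Then $\dim\ol F=\dim F$ and
$$\chi(E\cap F)\leq\chi(E_0\cap\ol F).$$
Equality holds if and only if $\cE\cap F$ has special fiber $E_0\cap\ol F$.
\end{lem}

\begin{proof}
The sheaves $\cE\cap F$ and $\cE/(\cE\cap F)$ are $R$-flat. So the special fiber of
the first is a subsheaf of $E_0$ of Euler characteristic $\chi(E\cap F)$. Its
generic stalk is $\ol F$, which has dimension $\dim F$ because $\cO_{\cY,\eta}$ is
a discrete valuation ring.
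\end{proof}

We will use repeatedly that $\ol F$ depends only on $F$ and the stalk $\cE_\eta$.

\begin{num}\label{marked}(\emph{Marked covers})
A \emph{marked cover} is a finite morphism of curves $\pi\colon C\to B$, together
with disjoint reduced divisors $P,Q$ of the same degree $\delta$ in the smooth
locus of $B$, and expressions
$$\pi^*P=\sum_{j=1}^Ne_jp_j,\qquad \pi^*Q=\sum_{j=1}^Ne_jq_j,$$
where the $p_j,q_j$ are $2N$ distinct smooth points of $C$ and $e_j\geq 1$. Let
$K\subseteq M$ be the function fields of $B$ and $C$. Put $n:=[M:K]$ and
$e:=(e_1,\dots,e_N)$.

Let $L$ be a line bundle on $C$, with generic stalk $V$. For $a\in\ZZ^N$ put
$L_a:=L(\sum a_j(p_j-q_j))$. For $\alpha\in\RR^N$ and a $K$-subspace
$F\subseteq V$ put
\begin{equation}\label{w}
w_\alpha(F):=\int_0^1\chi\big(\pi_*L_{\fl{\alpha+se}}\cap F\big)\,ds
-\frac{\chi(L)}n\dim F,
\end{equation}
the integer part being taken in each coordinate. Then
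$w_\alpha(0)=w_\alpha(V)=0$. We call $L$ \emph{$\alpha$-semistable} if
$w_\alpha(F)\leq0$ for all $F$. The following properties will be needed.
\begin{enumerate}
\item The function $w_\alpha$ is supermodular, by \eqref{super}. Since the integral
is a finite sum with positive coefficients, $w_\alpha$ takes only finitely many
values above any given bound.
\item We have $|w_\alpha(F)-w_\beta(F)|\leq\sum|\alpha_j-\beta_j|$. Indeed,
changing one $a_j$ by 1 changes $\chi(\pi_*L_a\cap F)$ by at most 1.
\item We have $w_{\alpha+ce}=w_\alpha$ for $c\in\RR$. Indeed,
$L_{a+e}=L_a\otimes\pi^*\cO_B(P-Q)$, so the integrand has period 1.
\item For $a\in\ZZ^N$, the bundle $L$ is $(\alpha+a)$-semistable if and only if
$L_a$ is $\alpha$-semistable.
\end{enumerate}
\end{num}

\begin{lem}\label{gen}
An $\alpha$-semistable line bundle remains so over every extension of $k$. In a
flat family of marked covers and line bundles over an integral Noetherian scheme,
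if one geometric fiber is $\alpha$-semistable, then so is the geometric generic
fiber.
\end{lem}

\begin{proof}
Applying Lemma \ref{spec} to each sheaf in \eqref{w} gives
$w_\alpha(F)\leq w_\alpha(\ol F)$ over any discrete valuation ring. A subspace
defined over an extension of $k$ is defined over a finitely generated one. It can
be specialized to $k$ by a sequence of discrete valuations, each lowering the
transcendence degree by 1. This proves the first statement.

For the second, a subspace on the geometric generic fiber is defined over a finite
extension of the function field of the base. That extension has a discrete
valuation ring dominating the local ring of the given point. Specialize, and apply
the first statement.
\end{proof}

\section{Existence of weights}

\begin{num}(\emph{Two kinds of covers})
We call a marked cover \emph{split} if $\delta=1$ and all $e_j=1$, so that $N=n$.
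We call it \emph{rational} if $C$ is a rational curve, $\pi$ is separable and
$\delta\geq2$.
\end{num}

\begin{lem}\label{places}
Consider a split or rational marked cover and a field $K\subseteq K'\subseteq M$.
Put $m:=[M:K']$. Then the points $p_j,q_j$ induce at most $2(N-m+1)$ places of $K'$.
\end{lem}

\begin{proof}
Let $\nu$ be the number of these places. In the split case
$\nu\leq2n/m\leq2(n-m+1)$. In the rational case $M$ and $K'$ both have genus 0,
and the $p_j,q_j$ are all the places of $M$ above our $\nu$ places. The Hurwitz
formula gives $m\nu-2N\leq2m-2$. Since $\nu\geq2\delta\geq4$, we obtain
$2N-\nu\geq(m-1)(\nu-2)\geq2(m-1)$.
\end{proof}

\begin{lem}\label{top}
Let $\Lambda\subset\RR^N$ be a lattice of rank $N$ acting on a simplicial complex
$\Delta$. Assume that the stabilizer $\Lambda_\sigma$ of each simplex $\sigma$
fixes it pointwise, and that $\dim\sigma+\operatorname{rk}\Lambda_\sigma<N$. Then
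there is no continuous equivariant map $\RR^N\to\Delta$.
\end{lem}

\begin{proof}
There is a spectral sequence \cite[VII.7]{Br}
$$E^1_{a,b}=\bigoplus_\sigma H_b(\Lambda_\sigma,\ZZ)\Longrightarrow
H^\Lambda_{a+b}(\Delta,\ZZ),$$
where $\sigma$ runs over representatives of the orbits of $a$-simplices. Its terms
vanish for $a+b\geq N$, so $H_N^\Lambda(\Delta,\ZZ)=0$. An equivariant map would
factor the isomorphism $H_N^\Lambda(\RR^N,\ZZ)\to H_N(\Lambda,\ZZ)=\ZZ$ through
this group.
\end{proof}

\begin{prop}\label{exist}
Consider a split or rational marked cover and an integer $d$. There are
$\alpha\in(\QQ\cap(0,1))^N$ and an $\alpha$-semistable line bundle of degree $d$
on $C$.
\end{prop}

\begin{proof}
Fix $L$ of degree $d$. We first show that $L$ is $\alpha$-semistable for some
$\alpha\in\RR^N$. Spread the data out over a finitely generated $\ZZ$-subalgebra
of $k$. The fiber over a general closed point is a marked cover of the same kind.
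So, by Lemma \ref{gen}, we may assume that $k$ is the algebraic closure of a finite
field.

Every line bundle of degree 0 on $C$ is then torsion. Hence the group $\Lambda$ of
those $\lambda\in\ZZ^N$ for which the Cartier divisor $\sum\lambda_j(p_j-q_j)$ is
principal has rank $N$. Write this divisor as $\operatorname{div}(u_\lambda)$, with
$u_\lambda\in M^*$ unique up to $k^*$. Then $\Lambda$ acts on the $K$-subspaces of
$V$ by $\lambda\cdot F:=u_\lambda^{-1}F$. Since
$L_{a+\lambda}=u_\lambda^{-1}L_a$, we have
\begin{equation}\label{equiv}
w_{\alpha+\lambda}(\lambda\cdot F)=w_\alpha(F).
\end{equation}

Let $\Delta$ be the building of $V$. Its vertices are the $K$-subspaces
$F\neq0,V$, and its simplices are the flags. Given a flag $\sigma$, the elements of
$M$ that preserve all its members form a field $K'\supseteq K$. Put $m:=[M:K']$.
The members of $\sigma$ are $K'$-subspaces, so $\dim\sigma\leq m-2$. If
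$\lambda\in\Lambda_\sigma$, then $u_\lambda\in K'$. So $\lambda$ is determined by
the orders of $u_\lambda$ at the places of $K'$ under the $p_j$, and also by its
orders at the places under the $q_j$. These two sets of places are disjoint. By
Lemma \ref{places}, one of them has at most $N-m+1$ elements. Thus
$\operatorname{rk}\Lambda_\sigma\leq N-m+1$, and Lemma \ref{top} applies to
$\Delta$.

Suppose that $L$ is $\alpha$-semistable for no $\alpha$. We will construct an
equivariant map $\RR^N\to\Delta$. Call $F\neq0,V$ a \emph{break} at $\alpha$ if it is
the unique subspace maximizing $w_\alpha-c\dim$ for some $c\in\RR$. Breaks have three
properties.

First, they exist at every $\alpha$. For small $c>0$, neither 0 nor $V$ is a
maximizer. If moreover $c$ avoids finitely many values, then all maximizers have
the same dimension. By supermodularity a sum of maximizers is a maximizer, so there
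is only one.

Second, the breaks at $\alpha$ form a flag. Let $F,F'$ correspond to $c\geq c'$.
The sum
$$(w_\alpha-c\dim)(F)+(w_\alpha-c'\dim)(F')$$
does not decrease when $F,F'$ are replaced by $F\cap F',F+F'$. Hence
$F=F\cap F'$.

Third, a break at $\alpha$ is a break at all nearby points. This follows from (1)
and (2) of \ref{marked}.

So the sets $U_f$ of those $\alpha$ having a break $F_f(\alpha)$ of dimension $f$,
for $0<f<n$, form an open cover of $\RR^N$. Each function $F_f$ is well defined and
locally constant on $U_f$, and it is equivariant by \eqref{equiv}. Choose a
partition of unity $(\rho_f)$ on $\RR^N/\Lambda$ subordinate to the sets
$U_f/\Lambda$. Then
$$\alpha\longmapsto\sum_f\rho_f(\alpha)\,[F_f(\alpha)]$$
is a continuous equivariant map to $\Delta$. This contradicts Lemma \ref{top}.

Return to the original field. It remains to normalize $\alpha$. By (4) of
\ref{marked} we may change $L$ so that $\alpha\in[0,1]^N$. The jumps of
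$s\mapsto\fl{\alpha+se}$ occur at the points $(i-\alpha_j)/e_j$, for
$1\leq i\leq e_j$. Fixing their order cuts out a rational polytope containing
$\alpha$. For $\beta$ in this polytope,
$$w_\beta(F)=\sum_l\gamma_l(\beta)\,v_l(F),$$
where the $\gamma_l$ are finitely many nonnegative rational affine functions, and
the $v_l(F)\in\frac1n\ZZ$ are bounded above. By Dickson's lemma, finitely many of
the vectors $(v_l(F))_l$ dominate all the others. So the $\beta$ for which $L$ is
$\beta$-semistable form a nonempty rational polytope, and we may take $\alpha$
rational. Finally, (3) of \ref{marked} lets us make all $\alpha_j$ nonintegral,
and (4) lets us move them into $(0,1)$.
\end{proof}

\section{Covers of singular curves}

In this section $\pi\colon X\to Y$ is a finite morphism of curves of degree $n$,
\'etale over a node $y$ of $Y$.

\begin{num}\label{glue}(\emph{Degenerating the gluing})
We treat two cases together. In the first, let $C\to B$ be obtained from $\pi$ by
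normalizing $y$ and the $n$ nodes above it. In the second, $\pi$ is also \'etale over
a node $y'\neq y$, and we normalize $y'$ and the nodes above it as well. In both
cases the branches $P,Q$ of $y$ make $C\to B$ a split marked cover, still denoted
$\pi$, in which $p_i,q_i$ are the branches of the $i$-th node above $y$. Write
$P',Q',p'_i,q'_i$ for the corresponding points for $y'$.

Take $\alpha$ and $L$ of degree $d$ as in Proposition \ref{exist}, and trivialize
$L$ at all these points of $C$. For a subspace $F\subseteq V$, let
$F_P\subseteq k^n$ be the fiber of $\pi_*L\cap F$ at $P$, and similarly for
$Q,P',Q'$. Let $a_1<\dots<a_\ell$ be the distinct values of the $\alpha_i$. Put
$a_0:=0$, $a_{\ell+1}:=1$ and $I_h:=\{i:\alpha_i=a_h\}$.

Let $z=(z_i)$ and $t=(t_i)$ be two $n$-tuples of indeterminates, and $\kappa$ an
algebraic closure of $k(z,t)$. We also view $z$ and $t$ as diagonal matrices. Over
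$\kappa(\tau)$, glue $L$ to a line bundle of degree $d$ on $X$ by imposing on its
local sections $\phi$ the conditions
$$\phi(q_i)=\tau^{2h}z_i\,\phi(p_i)\qquad(i\in I_h),$$
and in the second case also $\phi(q'_i)=t_i\,\phi(p'_i)$. Let $E$ be the direct image
of this line bundle on $Y$.

For $b=1,\dots,2\ell+1$, replace each $\tau^{2h}$ by $\tau^{2h-b}$. This tensors $E$
with a line bundle of degree 0, so it does not change the numbers
$\chi(E\cap F)$. After clearing denominators, the new conditions define a flat
family over $\kappa[\tau]_{(\tau)}$. Its special fiber $E^b$ is given by the
unchanged conditions at $y'$ and, for $i\in I_h$, by
\begin{equation}\label{limits}
\begin{aligned}
\phi(q_i)&=0&&\text{if }2h>b,\\
\phi(q_i)&=z_i\,\phi(p_i)&&\text{if }2h=b,\\
\phi(p_i)&=0&&\text{if }2h<b.
\end{aligned}
\end{equation}

Let $F$ be a subspace of dimension $f$, defined over a finite extension of
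$\kappa(\tau)$. Extend the valuation to that field. The $2\ell+1$ families agree away
from $y$. So Lemma \ref{spec} gives a single subspace $\ol F$, defined over
$\kappa$, such that
\begin{equation}\label{each}
\chi(E\cap F)\leq\chi(E^b\cap\ol F)\qquad\text{for }b=1,\dots,2\ell+1.
\end{equation}

For $b=2h+1$, the conditions \eqref{limits} define the sheaf
$L_{\fl{\alpha+se}}(-\pi^*P)$, for any $s$ with $a_h<1-s<a_{h+1}$. In the second
case, the conditions at $y'$ lower the Euler characteristic of the intersection with
$\ol F$ by $f+\varepsilon$, where
$$\varepsilon:=\dim(t\ol F_{P'}+\ol F_{Q'})-f\geq0.$$
In the first case put $\varepsilon:=0$. Average the inequalities \eqref{each} for
$b=2h+1$ with weights $a_{h+1}-a_h$. Since $\chi(E)$ equals $\chi(L)-n$ in the first
case and $\chi(L)-2n$ in the second, we obtain
\begin{equation}\label{avg}
\chi(E\cap F)-\frac fn\chi(E)\leq w_\alpha(\ol F)-\varepsilon\leq0.
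\end{equation}
Thus $E$ is geometrically semistable.
\end{num}

To get stability we examine the case of equality. The next lemma generalizes a fact
about an invertible constant matrix $A$. The characteristic polynomial of $tA$ has
no repeated root, because its constant term is squarefree.

\begin{lem}\label{finite}
In the second case of \ref{glue}, assume that $k$ has characteristic zero. Then
only finitely many subspaces $F$ defined over $\kappa$ satisfy $w_\alpha(F)=0$ and
$tF_{P'}=F_{Q'}$.
\end{lem}

\begin{proof}
Consider tuples $S=(S_0,\dots,S_\ell)$ of torsion-free sheaves on $B$, identified
with one another away from $P$ and $Q$. Put
$\chi(S):=\sum(a_{h+1}-a_h)\chi(S_h)$, and define slope and semistability using
$\chi(S)$. As for vector bundles, the semistable tuples of slope $\chi(L)/n$ form an
abelian category $\cA$ of finite length, on which the functors $S\mapsto S_h$ are
exact. The simple objects have only scalar endomorphisms. They remain simple over
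extensions of $k$, by the argument of Lemma \ref{gen}. The sheaves in \eqref{w} form
an object $T$ of $\cA$, whose subobjects correspond to the subspaces with
$w_\alpha=0$.

Over $\kappa$, the pairs $(S,\gamma)$, with $S\in\cA$ and
$\gamma\colon S_{P'}\to S_{Q'}$ an isomorphism of fibers, also form an abelian
category of finite length. We must show that $(T,t)$ has finitely many subobjects.
It is enough to show that its composition factors are pairwise nonisomorphic.

For each isomorphism class of composition factors of $T$, fix a representative over
$k$ and generators of the determinants of its fibers at $P'$ and $Q'$. A composition
series of a subquotient $S$ of $T_\kappa$ then gives generators of $\det S_{P'}$ and
$\det S_{Q'}$. They are well defined up to a common scalar. Indeed, changing the
identification of a factor with its representative scales both equally. Also, any
two composition series are linked by steps that interchange the summands of a split
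subquotient of length 2, and such a step changes both by the same sign. So
$\det\gamma\in\kappa^*$ is an invariant of the isomorphism class of $(S,\gamma)$,
and it is multiplicative in exact sequences.

Let $d_1,\dots,d_m$ be these invariants for the composition factors of $(T,t)$. The
polynomial $\Phi(x):=\prod(x-d_j)$ is fixed by $\operatorname{Aut}(\kappa/k(t))$,
so it has coefficients in $k(t)$. Moreover, $\Phi(0)=c\,t_1\cdots t_n$ with
$c\in k^*$.

Let $v$ be a discrete valuation of $k(t)$ that is nonnegative on $k[t]$. Refine a
composition series of $(T,t)$ to one of $T_\kappa$. Extend $v$ to a discrete
valuation, with ring $R$, of a finitely generated field over which this series and
the identifications of its factors are defined. We claim that $v(d_j)\geq0$ for all
$j$, and that $v(d_j)>0$ if all $v(t_i)>0$.

Intersect $T\otimes R$ with the subspaces of the series. Since $T$ is semistable,
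equality holds in Lemma \ref{spec} for each subspace and each $T_h$. So every
successive quotient $\mathcal G$ is $R$-flat, with special fiber in $\cA$. Its
generic fiber is isomorphic to one of our representatives $S$. After scaling, the
isomorphism extends to a map $S\otimes R\to\mathcal G$ which is nonzero on the
special fiber. There it is a nonzero map from a simple object to an object of the
same rank, hence an isomorphism. So $\mathcal G\cong S\otimes R$, and the chosen
generators of the determinants are generators over $R$. The claim follows, because
$t$ has entries in $R$, and in its maximal ideal if all $v(t_i)>0$.

By the first part of the claim, $\Phi\in k[t][x]$. Suppose that $\Psi^2$ divides
$\Phi$, with $\Psi$ monic and nonconstant. Then $\Psi\in k[t][x]$ and $\Psi(0)^2$
divides $t_1\cdots t_n$, so $\Psi(0)\in k^*$. But if $v$ is the order of vanishing at
$t=0$, the claim gives $v(\Psi(0))>0$. So the $d_j$ are distinct.
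\end{proof}

\begin{thm}\label{singular}
Let $\pi\colon X\to Y$ be a finite morphism of integral projective curves over an
algebraically closed field $k$. Let $W$ be a general vector bundle on $X$ of any
given rank and degree.
\begin{enumerate}
\item If $\pi$ is \'etale over a node of $Y$, then $\pi_*W$ is semistable.
\item If $\pi$ is \'etale over two nodes of $Y$ and $k$ has characteristic zero, then
$\pi_*W$ is stable.
\end{enumerate}
\end{thm}

\begin{proof}
The stack of vector bundles of given rank and degree on $X$ is irreducible. By
openness, it is enough to find one suitable $W$ over some extension of $k$.

We first reduce to rank 1. Given $r$, define $\rho\colon X'\to X$ by a monic equation
of degree $r$ in the total space of a line bundle of large degree. Choose the equation
to be Eisenstein at some smooth point, and to have distinct roots at the points above
the given nodes. Then $X'$ is integral, $\rho$ is flat, and $\pi\rho$ satisfies the
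same hypothesis as $\pi$. Direct images under $\rho$ of line bundles are vector
bundles of rank $r$, and all degrees occur.

In rank 1, statement (1) was proved in \ref{glue}. For (2) we use the second case of
\ref{glue}. By Lemma \ref{gen}, after extending $k$ we may assume that $L$ lies over
the generic point of $\operatorname{Pic}^d(C)$. So do its translates. Hence all the
bundles $L(p'_i-q'_j)$ are $\alpha$-semistable as well.

Suppose that $E$ is not geometrically stable. Then equality holds in \eqref{avg} for
some $F$ with $0<f<n$. Therefore $w_\alpha(\ol F)=0$ and
$t\ol F_{P'}=\ol F_{Q'}$, and \eqref{each} is an equality for every odd $b$.

For a subspace $H$ defined over $\kappa$, let $G_h(H)$ and $G'_h(H)$ be the
projections to $\kappa^{I_h}$ of
$$\{v\in H_P: v_i=0\text{ if }\alpha_i<a_h\}\quad\text{and}\quad
\{v\in H_Q: v_i=0\text{ if }\alpha_i>a_h\},$$
respectively. Note that $\sum_h\dim G_h(H)=\dim H$. Write $G_h:=G_h(\ol F)$ and
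$G'_h:=G'_h(\ol F)$.

The sheaves $E^{2h-1}$, $E^{2h}$ and $E^{2h+1}$ lie in the sheaf $\tilde E$ obtained
by dropping the conditions \eqref{limits} for $i\in I_h$. Their intersections with
$\ol F$ have colengths
$$\dim G'_h,\qquad\dim(zG_h+G'_h),\qquad\dim G_h$$
in $\tilde E\cap\ol F$. By \eqref{each} and the equalities for odd $b$, the middle
number is at most each of the other two. Thus $zG_h=G'_h$.

By Lemma \ref{finite}, the orbit of $\ol F$ under
$\operatorname{Aut}(\kappa/k(t))$ is finite. So $G_h$ and $G'_h$ are defined over the
algebraic closure of $k(t)$, over which the $z_i$ are algebraically independent.
Hence $G_h$ is invariant under all invertible diagonal matrices, that is, it is a
coordinate subspace.

Next, let $H$ be a conjugate of $\ol F$ under $\operatorname{Aut}(\kappa/k)$. Then
$w_\alpha(H)=0$ and $G_h(H)=G_h$ for all $h$. Since $w_\alpha\leq0$, the inequality
\eqref{super} for $\ol F$ and $H$ is an equality for every sheaf in \eqref{w}. Now
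$G_h(\,\cdot\,)$ is obtained by intersecting the subspace with one of these sheaves,
twisted by $\cO_B(-P)$, and evaluating at the $p_i$ for $i\in I_h$. It follows that
$$G_h(\ol F+H)=G_h(\ol F)+G_h(H)=G_h.$$
Summing dimensions over $h$, we get $H=\ol F$.

So $\ol F_{P'}$ and $\ol F_{Q'}$ are defined over $k$. Since
$t\ol F_{P'}=\ol F_{Q'}$, both are equal to a coordinate subspace $\kappa^I$ with
$0<|I|<n$. Choose $i\in I$ and $j\notin I$. Adding $p'_i$ to $L$ raises every
$\chi(\pi_*L_a\cap\ol F)$ by 1, and subtracting $q'_j$ changes none of them. So
$w_\alpha(\ol F)=1$ for the bundle $L(p'_i-q'_j)$. This contradicts its
$\alpha$-semistability.
\end{proof}

\section{Covers of smooth curves}

Let $R$ be a complete discrete valuation ring with uniformizer $\tau$ and
algebraically closed residue field $k$. Let $\pi\colon\cX\to\cY$ be a finite morphism
of flat projective families of curves over $R$. Assume that the generic fibers $X$
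and $Y$ are smooth. The special fibers $X_0$ and $Y_0$ are integral by our
convention, so $\cX$ and $\cY$ are normal. Write $\pi_0\colon X_0\to Y_0$ for the
reduction of $\pi$. We replace $R$ by finite extensions whenever needed.

\begin{num}\label{nodes}(\emph{Sections through nodes})
Assume that $X_0$ and $Y_0$ are nodal, and let $x$ be a point above a node $y$. The
extension $\hat\cO_{\cY,y}\subseteq\hat\cO_{\cX,x}$ is finite, so each branch of $y$
is covered by a branch at $x$. Thus $x$ is a node. The ramification indices on its
two branches both equal the degree of this extension, because $\tau$ is a
uniformizer along all four branches.

Normalize the $\delta$ nodes of $Y_0$ and the $N$ nodes above them, and order the two
branches of each node of $Y_0$. The result is a marked cover $C\to B$.

The completed local ring at a node has the form $R[[u,v]]/(uv-\tau^m)$. For $0<b<m$,
the section $u=\tau^b$, $v=\tau^{m-b}$ is a $\QQ$-Cartier divisor. It meets the two
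branches with multiplicities $b/m$ and $1-b/m$, since the divisors of $u$ and $v$ are
$m$ times the branches. After extending $R$, any rational number in $(0,1)$ occurs
as $b/m$.
\end{num}

\begin{prop}\label{ramified}
In the situation of \ref{nodes}, assume that $C$ carries an $\alpha$-semistable line
bundle $L$ of degree $d-N$, with $\alpha\in(\QQ\cap(0,1))^N$. Then, over a finite
extension, $X$ carries a line bundle of degree $d$ whose direct image is
geometrically semistable.
\end{prop}

\begin{proof}
Write $L=\cO_C(D)$, with $D$ supported in the smooth locus of $X_0$. Lift $D$ to a
combination of sections of $\cX$. For each $j$, add a section through the $j$-th node
whose restriction to $C$ is $\alpha_jp_j+(1-\alpha_j)q_j$. Call the resulting Weil
divisor $\mathcal D$. It has degree $d$ on $X$. Put $E:=\pi_*\cO_X(\mathcal D)$. Then
$$\chi(E)=d+\chi(\cO_{X_0})=d-N+\chi(\cO_C)=\chi(L).$$

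Choose a rational number $s$ in the interior of each subinterval of $[0,1]$ on which
$\fl{\alpha+se}$ is constant. Let $\mathcal N_s$ be a sum of $\delta$ sections of
$\cY$, one through each node, whose restriction to $B$ is $sP+(1-s)Q$. The integer
part of the restriction of $\mathcal D+\pi^*\mathcal N_s$ to $C$ is
\begin{equation}\label{floor}
D+\sum_j\fl{\alpha_j+se_j}(p_j-q_j)+\pi^*Q.
\end{equation}

The sheaf $\cO_{\cX}(\mathcal D+\pi^*\mathcal N_s)$ is reflexive on a normal surface,
so it is $R$-flat with torsion-free special fiber. Let $\phi$ be a local section not
vanishing along $X_0$. Then
$\operatorname{div}(\phi)+\mathcal D+\pi^*\mathcal N_s$ is effective, and so is its
restriction to $C$. Hence the special fiber is contained in the direct image on
$X_0$ of the line bundle of the divisor \eqref{floor}.

Let $F$ be a subspace of dimension $f$ of the generic stalk of $E$, defined over a
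finite extension. All the divisors used are horizontal, so the subspace $\ol F$ of
Lemma \ref{spec} is the same for every $s$. Since $\mathcal N_s$ and $Q$ have degree
$\delta$, that lemma gives
$$\chi(E\cap F)+\delta f\leq
\chi\big(\pi_*L_{\fl{\alpha+se}}\cap\ol F\big)+\delta f.$$
Averaging over $s$, we get
$\chi(E\cap F)-f\chi(E)/n\leq w_\alpha(\ol F)\leq0$.
\end{proof}

\begin{thm}\label{smooth}
The following statements hold for the geometric generic fiber of $\pi$.
\begin{enumerate}
\item If $\pi_0$ is \'etale over a node of $Y_0$, then the direct image of a general
vector bundle of any rank and degree is semistable.
\item If $\pi_0$ is \'etale over two nodes of $Y_0$ and $k$ has characteristic zero,
then it is stable.
\item If $Y$ has genus at least $2$, the curves $X_0$ and $Y_0$ are rational and
nodal, and $\pi_0$ is separable, then the direct image of a general line bundle of
any degree is semistable.
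\end{enumerate}
\end{thm}

\begin{proof}
As before, it is enough to find one bundle. For (1) and (2), Theorem \ref{singular}
provides one on $X_0$. Deformations of vector bundles on curves are unobstructed and
$R$ is complete, so it extends to $\cX$. Its direct image is $R$-flat, and its
formation commutes with base change because $\pi$ is finite. We conclude by openness.

In (3), the number of nodes of $Y_0$ is the genus of $Y$. So the marked cover of
\ref{nodes} is rational. Apply Proposition \ref{exist} and then Proposition
\ref{ramified}.
\end{proof}

\end{document}
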